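\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\one}{\mathbf 1}

\title[Vertices of degree four in $e$-positive trees]{Vertices of degree four in large $e$-positive trees force nearby forks and many leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05C05, 05C15}
\keywords{chromatic symmetric function, $e$-positivity, tree, specialization}

\begin{document}
\begin{abstract}
A conjecture of Dahlberg, She, and van Willigenburg says that an $e$-positive tree has no vertex of degree four or more. Tom settled it for spiders, and Tang, Wang, and Wang settled it for caterpillars. We show that the caterpillar hypothesis is needed only near the vertex in question. In an $e$-positive tree of order $n$, such a vertex lies within distance $O(\log n/\log\log n)$ of a vertex with three nonleaf neighbors. We also prove that, for each $k$, the conjecture holds for all but finitely many trees with $k$ leaves, and that a segment adjacent to such a vertex has at most $n^{1/2+o(1)}$ vertices. The proofs use specializations of infinite support and need no new machine computation. The full conjecture remains open.
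\end{abstract}
\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a graph $G$, defined by Stanley~\cite{Sta95}, is
\[
X_G=\sum_f\prod_{u\in V(G)}x_{f(u)},
\]
where $f$ ranges over the proper colorings of $G$ by positive integers. One calls $G$ \emph{$e$-positive} if $X_G$ is a nonnegative combination of the elementary symmetric functions $e_\lambda$. Hikita~\cite{Hik} proved that all unit interval graphs have this property. Among trees it is rare, and Dahlberg, She, and van Willigenburg~\cite{DSv20} predicted a sharp restriction on the degrees.

\begin{conjecture}[Dahlberg, She, and van Willigenburg]\label{conj}
Every $e$-positive tree satisfies $\Delta\le3$.
\end{conjecture}

A \emph{connected partition} of a graph divides its vertices into \emph{blocks} that induce connected subgraphs, and its \emph{type} lists the block sizes. Following Li~\cite{Li}, we call a graph \emph{CPET} if it has a connected partition of every type. The basic obstruction is due to Wolfgang~\cite[Prop.~1.3.3]{Wol97}.

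\begin{proposition}[Wolfgang]\label{prop:Wolfgang}
Connected $e$-positive graphs are CPET.
\end{proposition}

Barth and Fournier~\cite{BF06} showed that CPET trees satisfy $\Delta\le4$; see also Zheng~\cite{Zhe22} and Tom~\cite{Tom26}. Infinitely many CPET trees have $\Delta=4$, so further arguments are required. Building on Zheng's work, Tom~\cite[Thm.~1.6]{Tom26} proved Conjecture~\ref{conj} for spiders. Li~\cite{Li} checked it up to $21$ vertices. The closest predecessor of this paper is the following result of Tang, Wang, and Wang~\cite{TWW}, whose proof uses invariant cones certified by computer.

\begin{theorem}[Tang, Wang, and Wang]\label{thm:TWW}
Conjecture~\ref{conj} holds for caterpillars.
\end{theorem}

Call a vertex of a tree a \emph{fork} if it has at least three nonleaf neighbors. The caterpillars are exactly the trees without forks. Theorem~\ref{thm:TWW} therefore says that an $e$-positive tree with a vertex of degree at least $4$ has a fork somewhere. Our first result locates the fork.

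\begin{theorem}\label{thm:fork}
There is an absolute constant $C$ such that, in an $e$-positive tree of order $n$, every vertex of degree at least $4$ is within distance $C\log n/\log\log n$ of a fork. As $n\to\infty$, one may take $C=8+o(1)$.
\end{theorem}

Thus a tree is not $e$-positive as soon as it looks like a caterpillar in a ball of sublogarithmic radius around such a vertex, whatever it looks like elsewhere. We invoke Theorem~\ref{thm:TWW} only for trees of bounded order.

Theorem~\ref{thm:fork} gives no information when the vertex is itself a fork. The next two results apply to every vertex of degree at least $4$.

\begin{theorem}\label{thm:leaves}
For each $k$, Conjecture~\ref{conj} holds for all but finitely many trees with at most $k$ leaves.
\end{theorem}

Equivalently, a tree with $\Delta\ge4$ has only finitely many $e$-positive subdivisions. Tom's theorem on spiders gives the case $k=4$, with no exceptions.

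A \emph{branch vertex} is a vertex of degree at least $3$. The paths that remain when all branch vertices are deleted are the \emph{segments} of the tree.

\begin{theorem}\label{thm:segment}
Let $\gamma>0$ and let $n$ be sufficiently large. In an $e$-positive tree of order $n$, every segment adjacent to a vertex of degree at least $4$ has fewer than $n^{1/2+\gamma}$ vertices.
\end{theorem}

We take from \cite{TWW} the idea of evaluating $X_T$ under specializations that are nonnegative on the $e_j$. Our use of blocks of sizes $d$ and $d+1$, where $d$ is determined by the two smallest branches at the vertex, follows the treatment of spiders in \cite{Zhe22,Tom26}. Coefficients indexed by partitions with one exceptional part were also studied in \cite{Li}.

The new ingredient is to work at or near the specialization $\sum_j e_jz^j\mapsto\exp(z^d/d)$, under which $X_T$ counts partitions into blocks of size $d$. For Theorem~\ref{thm:fork}, we find a nonnegative combination of $e$-coefficients that depends only on a small ball and almost vanishes. Positivity forces three of its derivatives to be small as well, and the three resulting equations are inconsistent. For Theorem~\ref{thm:leaves}, we give a negative weight to the smallest block that can cover the vertex, and let a long segment absorb the resulting change of residue modulo $d$.

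Section~\ref{sec:structure} collects the structural facts and sets up the specializations. Sections~\ref{sec:fork}, \ref{sec:leaves}, and~\ref{sec:segment} prove Theorems~\ref{thm:fork}, \ref{thm:leaves}, and~\ref{thm:segment}, respectively. Section~\ref{sec:rest} describes what is left of the conjecture.

\section{The structural reduction and block weights}\label{sec:structure}

Throughout, $T$ is a tree of order $n$ and $v$ is a vertex of degree at least $4$. The first two assertions below are due to Barth and Fournier~\cite{BF06}. All three are contained in Tom~\cite[Thm.~1.5 and \S3]{Tom26}.

\begin{theorem}[Barth and Fournier; Tom]\label{thm:structure}
Suppose that $T$ is CPET. Then $\Delta(T)=4$. The components of $T-v$ have orders $a_1$, $a_2$, $d-1$, and $1$, for some integers with $a_1\ge a_2\ge d-1\ge1$. Moreover, $a_2>d^2/2$.
\end{theorem}

We call $d$ the \emph{modulus} of $v$. The first two components are the \emph{sides}, and the last two are the \emph{small branches}. If all blocks of a connected partition have size at least $d$, then the block of $v$ contains both small branches, and so it has size at least $d+1$. Applying this to the type $(s,d,\dots,d)$ with $d\le s<2d$ gives the following lemma.

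\begin{lemma}\label{lem:standard}
If $T$ is CPET, then it has a connected partition $\pi_0$ in which the block $B_0$ of $v$ contains both small branches and has size $s$ with $d<s<2d$, while all other blocks have size $d$.
\end{lemma}

We next show that the modulus is small. We use van der Corput's derivative test~\cite[Thms.~5.9, 5.11, and~5.13]{Tit86}. It states that if $r\ge2$ and $\lambda\le|f^{(r)}|\le c\lambda$ on an interval $I$ of length $N\ge1$, where $f$ is real and smooth, then
\begin{equation}\label{eq:vdC}
\sum_{m\in I\cap\mathbb Z}e^{2\pi if(m)}
=O_{r,c}\Bigl(N\lambda^{1/(2^r-2)}+N^{1-2^{2-r}}\lambda^{-1/(2^r-2)}\Bigr).
\end{equation}

\begin{lemma}\label{lem:modulus}
Let $\gamma>0$. If $T$ is CPET and $n$ is sufficiently large, then $d\le n^\gamma$.
\end{lemma}

\begin{proof}
Suppose that $d>n^\gamma$ along a sequence of trees with $n\to\infty$. Let $m$ be an integer in $I=(d,5d/4]$, and let $r_i\in[0,m)$ be the residue of $a_i$ modulo $m$. Take a connected partition of type $(m',m,\dots,m)$ with $m\le m'<2m$. The block of $v$ contains both small branches.

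If all other blocks have size $m$, then $r_1+r_2+d+1\le m'$. Otherwise the block of $v$ has size $m$, and one side contains no exceptional block, so $r_i+d+1\le m$ for some $i$. In both cases $r_1+r_2<2m-d$. Hence $r_1+r_2\ge m$ implies $0\le r_1+r_2-m<m/5$. In terms of fractional parts,
\begin{equation}\label{eq:carry}
\Bigl\{\frac{a_1}m\Bigr\}+\Bigl\{\frac{a_2}m\Bigr\}-\Bigl\{\frac{a_1+a_2}m\Bigr\}
\le\one\Bigl(\Bigl\{\frac{a_1+a_2}m\Bigr\}<\frac15\Bigr).
\end{equation}

Let $x\in\{a_1,a_2,a_1+a_2\}$, so that $d^2/2<x<d^{1/\gamma}$. Choose $r$ with $d^{-3/2}\le x/d^{r+1}<d^{-1/2}$. For large $d$ we have $2\le r\le1/\gamma+1$. For a fixed integer $h\ne0$, the function $f(t)=hx/t$ satisfies $|f^{(r)}|\asymp x/d^{r+1}$ on $I$. Since $\frac32/(2^r-2)<2^{2-r}$, the bound \eqref{eq:vdC} is $o(d)$. By Weyl's criterion, the numbers $\{x/m\}$ with $m\in I$ become equidistributed. Averaging \eqref{eq:carry} over $m$ now gives $1/2\le1/5$ in the limit, a contradiction.
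\end{proof}

Put $q_j=(-1)^{j-1}p_j$, where $p_j$ is the power sum. Stanley's expansion~\cite[Thm.~2.5]{Sta95} states that every forest $F$ satisfies
\begin{equation}\label{eq:p}
X_F=\sum_\pi\prod_{B\in\pi}q_{|B|},
\end{equation}
where $\pi$ ranges over the connected partitions of $F$. A power series $E(z)$ with constant term $1$ defines a specialization $\theta$ by $\theta(e_j)=[z^j]E(z)$. Newton's identities give
\[
\theta(q_j)=j\,[z^j]\log E(z).
\]
We call $\theta(q_j)$ the \emph{weight} of a block of size $j$. By \eqref{eq:p}, $\theta(X_F)$ is the total weight of the connected partitions of $F$.

\section{A near-cancellation proof of the fork bound}\label{sec:fork}

Let $R$ be the least positive even integer with $2^RR!\ge n^4R^2$. Then $R=(4+o(1))\log n/\log\log n$. This section proves the following statement.

\begin{proposition}\label{prop:fork}
If $T$ is $e$-positive and $n$ is sufficiently large, then there is a fork within distance $2R+10$ of $v$.
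\end{proposition}

Suppose that $T$ is $e$-positive and has no such fork. All $o(1)$ terms below are uniform in $T$ as $n\to\infty$.

We first describe the neighborhood of $v$. Since $v$ is not a fork, it has at least two leaf neighbors. By Proposition~\ref{prop:Wolfgang}, $T$ has a connected partition in which all blocks have size $2$, apart from at most one block of size $3$. Hence $v$ has exactly two leaf neighbors $x$ and $y$, the order $n$ is odd, and the two remaining components of $T-v$ have perfect matchings. These components are the sides, and we call the matching edges \emph{pairs}. An edge of a side is a pair if and only if it cuts off an odd number of vertices from $v$.

Let $a$ be the order of a side. If $n\ge a(a+1)$, then $n$ is a sum of parts $a+1$ and $a+2$. In a connected partition of that type, the block of $v$ would contain $x$, $y$, and the whole side, which is too much. Thus $a>\sqrt n-1>2(2R+10)$.

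It follows that each side begins with a path $u_1u_2\cdots u_{2R+11}$ leading away from $v$, in which each $u_i$ with $i\le2R+10$ has at most one neighbor off the path other than $v$, and that neighbor is a leaf. So the first $R+5$ pairs of the side form a row $M_1,M_2,\dots$. Each of them is either \emph{straight}, consisting of two consecutive vertices $u_i$ without leaves, or \emph{pendant}, consisting of some $u_i$ and its leaf.

Now put
\[
t_j=\frac{(-1/2)^j}{j!},\qquad f(z)=\sum_{j=0}^Rt_jz^{2j},\qquad\text{and}\qquad\kappa=e^{-1/2}.
\]
For $m\in\{2,3,4\}$, let $\theta$ be the specialization with values in $\mathbb R[\varepsilon,\eta]/(\varepsilon^2,\eta^2)$ defined by
\[
E(z)=e^{z^2/2}\bigl(1+\eta z^{2m}+\varepsilon z^3f(z)\bigr).
\]
Since $n$ is odd, we may write $\theta(X_T)=\varepsilon(Q+\eta Y_m)$, where $Q$ does not depend on $m$.

\begin{lemma}\label{lem:derivative}
We have $0\le Y_m\le n^mQ$.
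\end{lemma}

\begin{proof}
We have $\theta(e_1)=0$ and
\[
\theta(e_{2i})=\frac{1+\eta\,2^mi(i-1)\cdots(i-m+1)}{2^ii!},\qquad
\theta(e_{2i+3})=\frac{\varepsilon}{2^ii!}\sum_{j=0}^R(-1)^j\binom ij.
\]
The last sum is the one in Bonferroni's inequality. It equals $1$ for $i=0$, and it equals $\binom{i-1}R\ge0$ for $i\ge1$ because $R$ is even. Hence, for each $\lambda\vdash n$, the value $\theta(e_\lambda)$ is a nonnegative multiple of $\varepsilon(1+c_\lambda\eta)$, where $0\le c_\lambda\le\sum_i\lambda_i^m\le n^m$. The lemma follows from the $e$-positivity of $T$.
\end{proof}

We now compute $Q$ and $Y_m$ from \eqref{eq:p}. Since
\[
\log E=\frac{z^2}2+\eta z^{2m}+\varepsilon z^3f(z)-\varepsilon\eta z^{2m+3}f(z),
\]
there are four kinds of blocks, where $0\le j\le R$:
\begin{itemize}
\item \emph{ordinary} blocks, of size $2$ and weight $1$;
\item \emph{$\eta$-blocks}, of size $2m$ and weight $2m\eta$;
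\item \emph{$\varepsilon$-blocks}, of size $2j+3$ and weight $(2j+3)t_j\varepsilon$;
\item \emph{mixed} blocks, of size $2j+2m+3$ and weight $-(2j+2m+3)t_j\varepsilon\eta$.
\end{itemize}
No block is a singleton, so each leaf lies in the block of its neighbor. In particular, the block of $v$ is not ordinary. If it has odd size $2i+3$, then all other blocks are even, and it consists of $v,x,y$ and $i$ pairs. For $i\le R+4$ there are exactly $i+1$ such sets.

\begin{lemma}\label{lem:Q}
We have $Q=(R+3)/(2^RR!)=o(n^{-4})$.
\end{lemma}

\begin{proof}
In a partition that contributes to $Q$, the block of $v$ is the $\varepsilon$-block, and the other blocks are the remaining pairs. Therefore
\[
Q=\sum_{j=0}^R(j+1)(2j+3)t_j.
\]
This sum telescopes, since $(j+1)(2j+3)t_j=(j+3)t_j-(j+2)t_{j-1}$ with $t_{-1}=0$. The estimate follows from the choice of $R$.
\end{proof}

For each side $h\in\{1,2\}$ and each $i\in\{0,1,2\}$, we define a real number $g_h(i)$. If the pair $M_{i+1}$ of that side is pendant, put $g_h(i)=0$. If it is straight, delete $M_1,\dots,M_i$ and the first vertex of $M_{i+1}$ from the side, call the remaining tree $H$, and let $g_h(i)$ be the coefficient of $\varepsilon\eta^0$ in $\theta(X_H)$. These numbers may depend on distant parts of $T$, but they do not depend on $m$.

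\begin{lemma}\label{lem:Y}
We have
\begin{equation}\label{eq:Y}
Y_m=2m\sum_{i=0}^{m-2}\bigl(g_1(i)+g_2(i)-\kappa\bigr)+o(1).
\end{equation}
Moreover, if $i\in\{0,1\}$ and the pair $M_{i+1}$ of side $h$ is straight, then
\begin{equation}\label{eq:g}
g_h(i)=2\kappa+g_h(i+1)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We evaluate sums using $\sum_{j\ge0}j(j-1)\cdots(j-r+1)t_j=(-1/2)^r\kappa$. The partitions that contribute to $Y_m$ fall into three classes.

Suppose first that $v$ lies in an $\varepsilon$-block containing $j$ pairs. Then the $\eta$-block is a connected union of $m$ of the remaining pairs. Let $N\le n^m$ be the number of connected unions of $m$ pairs in the sides. Deleting the first remaining pair of a side destroys exactly one of them, so there are $N-j$ choices. By Lemma~\ref{lem:Q}, this class contributes
\[
2m\sum_{j=0}^R(j+1)(2j+3)(N-j)t_j=2mNQ+5m\kappa+o(1)=5m\kappa+o(1).
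\]

Suppose next that $v$ lies in a mixed block. This class contributes
\[
-\sum_{j=0}^R(j+m+1)(2j+2m+3)t_j=-(2m^2+3m)\kappa+o(1).
\]

Suppose finally that $v$ lies in the $\eta$-block. This block has $2m-3$ vertices in the sides. In one side it contains $M_1,\dots,M_i$ and the first vertex of a straight pair $M_{i+1}$, where $0\le i\le m-2$. In the other side it contains the first $m-2-i$ pairs. The $\varepsilon$-block lies in the odd remainder, so this class contributes $2m\sum_{i=0}^{m-2}(g_1(i)+g_2(i))$. Adding the three contributions gives \eqref{eq:Y}.

For \eqref{eq:g}, consider the block of $H$ that contains the second vertex $u$ of $M_{i+1}$. If it is an $\varepsilon$-block, then it consists of $u$ and the next $j+1$ pairs. These cases contribute $\sum_{j=0}^R(2j+3)t_j=2\kappa+o(1)$. If it is ordinary, then it consists of $u$ and the first vertex of $M_{i+2}$, and the latter pair must be straight. This case contributes $g_h(i+1)$.
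\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fork}]
Lemmas~\ref{lem:derivative} and~\ref{lem:Q} give $Y_m=o(1)$ for $m=2,3,4$. By \eqref{eq:Y},
\begin{equation}\label{eq:sum}
g_1(i)+g_2(i)=\kappa+o(1)\qquad\text{for $i=0,1,2$.}
\end{equation}
Let $i\in\{0,1\}$. If the pairs $M_{i+1}$ of both sides were pendant, then \eqref{eq:sum} would read $0=\kappa+o(1)$. If both were straight, then \eqref{eq:g} and \eqref{eq:sum} would give $\kappa=5\kappa+o(1)$. So exactly one of them is straight.

Say that $M_1$ is straight in side $1$ and pendant in side $2$. Then $g_1(0)=\kappa+o(1)$. By \eqref{eq:g}, $g_1(1)=-\kappa+o(1)$, and then $g_2(1)=2\kappa+o(1)$ by \eqref{eq:sum}. Both of the last two numbers are nonzero, so $M_2$ is straight in both sides. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fork}]
Proposition~\ref{prop:fork} applies for all $n\ge n_0$, where $n_0$ is absolute. For $n<n_0$, Theorem~\ref{thm:TWW} supplies a fork, whose distance from $v$ is less than $n_0$. Enlarging $C$ covers these orders.
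\end{proof}

\section{A two-scale proof of the finiteness theorem}\label{sec:leaves}

We prove Theorem~\ref{thm:leaves} in two steps. We first construct a specialization and estimate its values on paths. We then choose its parameters so that the blocks at the branch vertices make $\theta(X_T)$ negative.

Fix an integer $\nu\ge4$, and let $L$ be sufficiently large in terms of $\nu$. Let $2\le d\le L$, and let $K$ be a multiple of $d$ with $d\le K\le L^2$. Put $\alpha=L^{-\nu}$ and $w=z^d/d$, and define $\theta$ by
\begin{equation}\label{eq:E}
E(z)=\exp\bigl(w+\alpha^4z^{d+1}\bigr)\Bigl(1+\alpha^2z^K\bigl(1-\alpha w+\alpha^2w^2\bigr)\Bigr).
\end{equation}
In the next lemma, implied constants are absolute, $o(1)$ refers to $L\to\infty$, and $P_m$ is the path on $m\ge0$ vertices.

\begin{lemma}\label{lem:theta}
The specialization $\theta$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
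\item We have $\theta(e_j)\ge0$ for all $j$.
\item There are numbers $\rho_j=O\bigl(j(1+1/K)^{-j}\bigr)$ such that
\begin{equation}\label{eq:weights}
\theta(q_j)=\one(j=d)+\alpha^2K\,\one(j=K)-\alpha^3\Bigl(\frac Kd+1\Bigr)\one(j=K+d)+\alpha^4\rho_j.
\end{equation}
\item There is a number $\zeta\in(0,1+\frac1{2K})$, with $\zeta^j=1+o(1)$ for $j\le2L^2$, such that the values $U_m=\zeta^m\theta(X_{P_m})$ lie in $[0,2]$ and satisfy
\[
\begin{cases}
U_m=1+o(1),&\text{if $m\le L$ and $d\mid m$,}\\
U_m=O(\alpha^4L^2),&\text{if $m\le L$ and $d\nmid m$,}\\
U_m\ge L^{-12},&\text{if $m\ge L^{12\nu+67}$.}
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The coefficient of $w^j/j!$ in $e^w(1-\alpha w+\alpha^2w^2)$ is $1-\alpha j+\alpha^2j(j-1)$. This is positive for $j\le1$, and it is at least $1-\alpha j+(\alpha j)^2/2>0$ for $j\ge2$. Part (i) follows, along with the bounds $\theta(e_d)\ge1/d$ and $\theta(e_{d+1})\ge\alpha^4$.

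(ii). On the disk $|z|\le1+1/K$, the functions $z^K$, $w$, $z^{d+1}$, and $E$ are bounded by absolute constants. Hence
\[
\log E=w+\alpha^2z^K-\alpha^3z^Kw+\alpha^4G(z),
\]
where $G$ is analytic and $O(1)$ on this disk. Cauchy's estimate gives (ii), and it also gives $\theta(e_j)=O((1+1/K)^{-j})$.

(iii). By (ii), we have $zE'/E=z^d+O(\alpha^2K)$ for $0\le z\le1+\frac1{2K}$. At the right endpoint $z^d\ge1+1/K$, while $\alpha^2K^2=o(1)$. So $zE'/E$ takes the value $1$ at some interior point $\zeta$. Then $\zeta^d=1+O(\alpha^2K)$, which gives the claim about $\zeta^j$.

The equation $\zeta E'(\zeta)=E(\zeta)$ says that
\[
\Phi(z)=\sum_{j\ge2}(j-1)\theta(e_j)\zeta^jz^j
\]
is the generating function of a probability distribution. By \eqref{eq:p}, or by \cite[Prop.~5.3]{Sta95},
\[
\sum_{m\ge0}U_mz^m=\frac{E(\zeta z)}{1-\Phi(z)}.
\]
The coefficients $r_m$ of $1/(1-\Phi)$ are renewal probabilities, so they lie in $[0,1]$. Thus $0\le r_m\le U_m\le E(\zeta)=e^{1/d}+o(1)\le2$.

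Let $m\le L$, and put $\sigma=\sum_{j\le L}|\theta(q_j)-\one(j=d)|=O(\alpha^2L^2)$. Expand $\theta(X_{P_m})$ by \eqref{eq:p} and \eqref{eq:weights}. The terms in which exactly $i$ blocks use a summand other than $\one(j=d)$ have total absolute value at most $(m\sigma)^i$, and $m\sigma=o(1)$. This proves the first estimate. If $d\nmid m$, then some block has size not divisible by $d$. By \eqref{eq:E}, such a block has nonzero weight only if its size is $d+1$, in which case the weight is $(d+1)\alpha^4$. It has at most $m$ positions, and the rest of the path contributes $O(1)$ in absolute value. This proves the second estimate.

For the third, we make the classical renewal argument of Erd\H os, Feller, and Pollard~\cite{EFP49} quantitative. Put $\tau(z)=(1-\Phi(z))/(1-z)$. This function is analytic on the closed unit disk, and it has no zero in the open disk. Its coefficients are the tail probabilities of $\Phi$, whose third moment is $O(K^5)$. Hence $|\tau|$, $|\tau'|$, and $|\tau''|$ are at most $W=L^{11}$ on the disk, and $\tau(1)\ge1$.

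Let $|z|=1$. If $|1-z|\le1/(2W)$, then $|\tau(z)|\ge1/2$. In general, the coefficients of $z^d$ and $z^{d+1}$ in $\Phi$ are at least $\alpha^4$, so
\[
\operatorname{Re}\bigl(1-\Phi(z)\bigr)\ge\frac{\alpha^4}2\bigl(|1-z^d|^2+|1-z^{d+1}|^2\bigr)\ge\frac{\alpha^4}4|1-z|^2.
\]
Therefore $|\tau|\ge\alpha^4/(8W)$ on the whole circle, and $|(1/\tau)''|\le\Gamma$ there, where $\Gamma=3W^2(8W/\alpha^4)^3$. For $i\ge2$, the coefficient of $z^i$ in $1/\tau$ is then at most $\Gamma/(i(i-1))$ in absolute value. The numbers $r_m$ are the partial sums of these coefficients, so $|r_m-1/\tau(1)|\le\Gamma/m$. For $m\ge L^{12\nu+67}\ge2W\Gamma$, we obtain $U_m\ge r_m\ge1/(2W)\ge L^{-12}$.
\end{proof}

Now fix $k\ge4$, and let $T$ be a CPET tree with at most $k$ leaves and with a vertex $v$ of degree $4$ and modulus $d$. We assume that $n$ is large in terms of $k$. The tree has fewer than $k$ branch vertices and at most $2k-3$ segments. Put
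\[
\nu=2k^2+30k,\qquad\mu=12\nu+68,\qquad\text{and}\qquad L_i=n^{\mu^{i-2k}}\quad(0\le i\le2k-1).
\]
One of the $2k-1$ intervals $(L_i,L_{i+1})$ contains the order of no segment. Let $L$ be its left endpoint. Then each segment is either \emph{short}, of order at most $L$, or \emph{long}, of order at least $L^\mu$. There is a long segment, because $L^\mu\le n^{1/\mu}<(n-k)/(2k)$. Lemma~\ref{lem:modulus} gives $d\le L$.

A \emph{cover} is a family of disjoint connected vertex sets, again called blocks, such that each block contains a branch vertex and each branch vertex lies in a block. The uncovered part of a segment is a path, possibly empty, which we call its \emph{remainder}. A cover is \emph{clean} if the remainder of every short segment has order divisible by $d$. A \emph{$j$-cover} is a clean cover in which the block of $v$ has size $j$ and all other blocks have size $d$.

\begin{lemma}\label{lem:cover}
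In a clean cover whose blocks all have size at least $d$, the block of $v$ has size greater than $d$. Moreover, there is a multiple $K$ of $d$, with $d\le K\le L^2$, such that $T$ has a $(K+d)$-cover but no $K$-cover.
\end{lemma}

\begin{proof}
A small branch has fewer than $d$ vertices, and all of its segments are short. So it contains neither a block of size at least $d$ nor a nonempty remainder of a clean cover. Both small branches therefore lie in the block of $v$. This proves the first assertion, and shows that there is no $d$-cover.

It remains to find a $j$-cover with $d\mid j$ and $j\le L^2$, since we may then take $K+d$ to be the least such $j$. Delete the long segments from $T$, and let $S$ be the component containing $v$. Then $|S|\le k+2kL$, and $S$ is adjacent to a long segment. Let $B$ be the union of those blocks of the partition $\pi_0$ in Lemma~\ref{lem:standard} that meet $S$. It is connected, and it has fewer than $2d$ vertices in each long segment. Extend $B$ by fewer than $d$ vertices along an adjacent long segment so that its size $j$ is divisible by $d$. Then $j\le8kL\le L^2$.

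Add to $B$ the blocks of $\pi_0$ that contain branch vertices outside $S$. They have size $d$, and they are separated from $B$ by long segments. The remainder of each short segment is a union of blocks of $\pi_0$ of size $d$. We have thus built a $j$-cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
By Proposition~\ref{prop:Wolfgang} and Theorem~\ref{thm:structure}, it suffices to show that the tree $T$ above is not $e$-positive. Take $K$ from Lemma~\ref{lem:cover} and $\theta$ from \eqref{eq:E}. Group the partitions in \eqref{eq:p} according to their blocks that contain branch vertices. This gives
\begin{equation}\label{eq:covers}
\zeta^n\theta(X_T)=\sum_{\mathcal C}\ \prod_{B\in\mathcal C}\zeta^{|B|}\theta(q_{|B|})\prod_{I}U_{|I|},
\end{equation}
where $\mathcal C$ ranges over the covers and $I$ over the remainders of $\mathcal C$. Expand each $\theta(q_{|B|})$ into the four summands of \eqref{eq:weights}, and say that they have \emph{levels} $0$, $2$, $3$, and $4$, respectively. The level of a term of \eqref{eq:covers} is the sum of the levels of its blocks.

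For any vertex $u$, the tree $T$ is the union of at most $k$ paths starting at $u$. So at most $j^k$ connected sets of size $j$ contain $u$. By Lemma~\ref{lem:theta}, the summands of level $r$ over all blocks $B\ni u$, multiplied by $\zeta^{|B|}$, have total absolute value at most $\alpha^rL^{2k+5}$. A cover has at most $k$ blocks and at most $2k$ remainders, and $0\le U_m\le2$. Hence the terms of level at least $4$ have total absolute value $O_k(\alpha^4L^{k(2k+5)})$.

A cover that is not clean carries a factor $U_m=O(\alpha^4L^2)$. So the terms that have level at least $4$ or are not clean contribute at most
\[
\alpha^4L^{2k^2+5k+3}
\]
in absolute value.

Consider a clean term of level at most $3$. All of its blocks have size at least $d$, and at most one of them has positive level. By Lemma~\ref{lem:cover}, that block exists and contains $v$. Its level is not $2$, because there is no $K$-cover. So its level is $3$, and the term is nonpositive.

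One such term comes from a $(K+d)$-cover. In that cover, each long segment has a remainder of order at least $L^\mu-4L^2\ge L^{12\nu+67}$. By Lemma~\ref{lem:theta}(iii), this term is at most $-\alpha^3L^{-24k}$. Since $\nu>2k^2+29k+3$, we conclude that
\[
\zeta^n\theta(X_T)\le-\alpha^3L^{-24k}+\alpha^4L^{2k^2+5k+3}<0.
\]
By Lemma~\ref{lem:theta}(i), $T$ is not $e$-positive.
\end{proof}

\section{A binomial proof of the segment bound}\label{sec:segment}

Theorem~\ref{thm:segment} follows from Lemma~\ref{lem:modulus} and the next proposition, which places no restriction on the number of leaves.

\begin{proposition}\label{prop:segment}
Suppose that $T$ is $e$-positive, $n$ is large, and $v$ has modulus $d$. Then every segment adjacent to $v$ has $O(d^2\sqrt n)$ vertices.
\end{proposition}

\begin{proof}
Let $\pi_0$, $B_0$, and $s$ be as in Lemma~\ref{lem:standard}. Put $N=\lceil\sqrt n\,\rceil$, $\delta=1/(Nd)$, and $\xi=\delta/(1-\delta)$. Define $\theta$ by
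\[
E(z)=(1+\delta z^d)^N(1+\varepsilon z^s),\qquad\text{where $\varepsilon^2=0$.}
\]
A block of size $jd$ has weight $(-\delta)^{j-1}$, a block of size $s$ has weight $s\varepsilon$, and all other weights vanish. Since $E$ has nonnegative coefficients, the coefficient of $\varepsilon$ in $\theta(X_T)$ is nonnegative.

Let $H$ be a tree of order $jd$, and suppose that exactly $g$ of its edges split it into two parts of orders divisible by $d$. The partitions of $H$ into connected blocks of sizes divisible by $d$ correspond to the subsets of these edges. At $\varepsilon=0$ we therefore have
\[
\theta(X_H)=\sum_{i=0}^g\binom gi(-\delta)^{j-1-i}=(1-\delta)^{j-1}(-\xi)^{j-1-g}.
\]
We call $j-1-g\ge0$ the \emph{defect} of $H$. It vanishes exactly when $H$ can be partitioned into connected blocks of size $d$.

Call a connected set $B$ of size $s$ \emph{admissible} if every component of $T-B$ has order divisible by $d$. Let $c(B)$ be the number of these components, and let $h(B)$ be the sum of their defects. Taking the coefficient of $\varepsilon$ in $\theta(X_T)$ and removing a common positive factor, we obtain
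\begin{equation}\label{eq:binomial}
\sum_{B\text{ admissible}}(1-\delta)^{-c(B)}(-\xi)^{h(B)}\ge0.
\end{equation}
Since $c(B)\le4s<8d$, we have $1\le(1-\delta)^{-c(B)}\le2$ for large $n$.

We now count the admissible sets. An edge inside a block of $\pi_0$ cuts off between $1$ and $d-1$ vertices of that block from $v$, and so it cannot cut off a multiple of $d$ vertices of $T$. Thus every edge that leaves an admissible set in the direction away from $v$ joins two different blocks of $\pi_0$. In particular, $B_0$ is the only admissible set containing $v$, and $h(B_0)=0$.

Let $B$ be an admissible set with $v\notin B$, and let $u$ be its vertex nearest to $v$. Then $B$ consists of $u$, the descendants of $u$ in the block of $u$, and exactly one further block of $\pi_0$. So there are at most $4dn$ such sets. Each is too large to lie in a small branch. The component of $T-B$ containing $v$ therefore contains both small branches, and so $h(B)\ge1$.

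Finally, let $u_1\cdots u_\ell$ be a segment with $u_1$ adjacent to $v$. We may assume that it lies in a side and that $\ell>3d$. The block $B_0$ contains $u_1,\dots,u_r$ for some $0\le r<d$. For each $i\ge2$ with $r+id<\ell$, let $B$ consist of the $s$ consecutive vertices ending at $u_{r+id}$. Merge $B_0$ with the next $2d-s$ vertices of the segment, and cut the following $(i-2)d$ vertices into paths of order $d$. Together with the blocks of $\pi_0$ that lie elsewhere, this partitions $T-B$ into one block of size $2d$ and blocks of size $d$. Hence $B$ is admissible and $h(B)=1$. There are at least $\ell/d-3$ such sets.

Since $\delta\le\xi\le2\delta\le2/(d\sqrt n)$, inequality \eqref{eq:binomial} yields
\[
\xi\Bigl(\frac\ell d-3\Bigr)\le2+8dn\xi^2\le18.
\]
Therefore $\ell\le18Nd^2+3d$.
\end{proof}

\section{The remaining case}\label{sec:rest}

We have not proved Conjecture~\ref{conj}. Our results show that, along any infinite sequence of distinct counterexamples, the number of leaves tends to infinity. Each vertex of degree $4$ has modulus $n^{o(1)}$, is adjacent only to segments of order at most $n^{1/2+o(1)}$, and lies within distance $(8+o(1))\log n/\log\log n$ of a fork.

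Nearby forks are a real obstacle to the argument of Section~\ref{sec:fork}. For example, attach one extra pair to the vertex $u_1$ of one side. The number of choices for an $\varepsilon$-block with $j\ge1$ pairs rises from $j+1$ to $2j$. Then $Q$ tends to $3-4e^{-1/2}>0$, and Lemma~\ref{lem:derivative} no longer forces $Y_m$ to be small. A proof of the full conjecture would have to handle such forks when no long segment is available near $v$.

\end{document}
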